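# The renormalised equation by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Bruned identified the renormalised form of a system of singular stochastic PDEs for the model built from any strong preparation map. We give a direct proof of their theorem. Evaluating the model at a point amounts to pairing with an exponential series of trees, and this reduces the theorem to the chain rule for derivations of a polynomial algebra. The proof does not use the coherence theorem, morphism properties of elementary differentials, pre-Lie or Hopf algebra theory, or the Faà di Bruno formula.

## 1. Introduction

Consider the system
$$
(\partial_t-L_i)u_i=\sum_{l=0}^{n_0}F_i^l(u,\nabla u)\,\xi_l,\qquad 1\le i\le k_0. \tag{1}
$$
The $L_i$ are second order elliptic operators with constant coefficients, $u_i$ takes values in $\mathbb R^{d_i}$, and $\xi_0=1$. The theory of regularity structures [H] lifts (1) to a fixed point problem that depends on a model. For a renormalised model built from smooth noises, one wants to know which PDE the reconstructed solution satisfies.

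### Previous results

Hairer [H] answered this by hand for particular equations. Bruned, Chandra, Chevyrev and Hairer [BCCH] gave the general answer, using the extended decorations of [BHZ]. Their argument was simplified by Bailleul and Hoshino [BH] and is also presented in [Ch].

Bailleul and Bruned [BB] removed the extended decorations and covered all strong preparation maps, a subclass of the maps introduced in [Br1]. Chandra, Moinat and Weber [CMW] had used a similar strategy for $\Phi^4_{4-\delta}$. The approach has since been carried to variable coefficients [BB2], quasilinear equations [BGN] and paracontrolled calculus [BMo].

The proof in [BB] is the simplest general one that I know. It has three parts.

1. The coherence theorem, quoted from [BCCH], gives all coefficients of the lifted right-hand side $V$.
2. Elementary differentials are shown to satisfy a morphism property for a product $\star$, which gives all coefficients of $RV$, where $R$ is the preparation map. This part uses the associativity of $\star$ from [BMa], the generation of trees by grafting, and a commutation identity from [BH].
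3. The expansion of $RV$ is resummed using symmetry factors and a multivariate Faà di Bruno formula.

The result is then evaluated at a point.

### What is new

The theorem below is that of [BB]. The new contribution is a proof that needs none of these three parts. We evaluate first and never compute $RV$. Evaluation at $x$ is pairing with an exponential $E$, and the chain rule gives
$$
\langle E\star\tau,V_i(x)\rangle=F_i(\tau)\big(u(x),\nabla u(x)\big).
$$
The theorem is the case $\tau=R^*\zeta_l$.

Section 2 recalls the definitions needed to state the theorem. Section 3 is the whole proof, including the treatment of truncations. The only quoted results are the existence of the model and basic properties of reconstruction, which [BB] also uses.

The multiplicative map $\Pi_x^\circ$ below comes from [Br1, BB], and the inner product from [BCCH]. That multiplication is adjoint to differentiation, and that exponentials represent evaluations, are classical facts about Fock space [Ba]. The displayed identity is a relative of the composition law for B-series [HW], extended to regularity structures in [Br2]. We do not use that law.

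## 2. Setting and statement

### Trees

For $k\in\mathbb N^{d+1}$, let $|k|$ be its parabolic length, in which time counts twice. An edge label is a pair $a=(i,p)$ with $1\le i\le k_0$ and $p\in\mathbb N^{d+1}$. We write $|a|=|p|$ and $a\pm k=(i,p\pm k)$. Trees are defined recursively as commutative products
$$
\tau=X^k\zeta_l\prod_{j=1}^n\mathcal I_{a_j}(\tau_j),\qquad a_j=(i_j,p_j),\quad n\ge0, \tag{2}
$$
where $\zeta_0=\mathbf 1$. The degree is additive over products, with
$$
\deg X^k=|k|,\qquad \deg\zeta_l\le0,\qquad \deg\mathcal I_a(\tau)=\deg\tau+2-|a|.
$$

Trees $\mathcal I_a(\tau)$ are called *planted*, and a possibly empty product of planted trees is called a *forest*. Let $A$ be the polynomial algebra whose *variables* are the $X_m$ and the planted trees. The span of all trees is $T=\bigoplus_lA\zeta_l$. It carries the inner product $\langle\sigma,\tau\rangle=S(\tau)1_{\sigma=\tau}$, where
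$$
S(X_m)=1,\qquad S(\mathcal I_a(\tau))=S(\tau),\qquad S\Big(\zeta_l\prod_y y^{\beta_y}\Big)=\prod_y\beta_y!\,S(y)^{\beta_y}, \tag{3}
$$
and $y$ runs over the variables.

The abstract derivative $\mathscr D_m$ is the derivation of $A$ with $\mathscr D_mX_{m'}=1_{m=m'}$ and $\mathscr D_m\mathcal I_a(\tau)=\mathcal I_{a+e_m}(\tau)$. Linear maps and pairings act componentwise on vectors.

### Grafting

We need the product $\sigma\star\tau$ of [BB] only when $\sigma=\prod_{r=1}^N\mathcal I_{b_r}(\sigma_r)$ is a forest. It attaches each factor of $\sigma$ to a node of $\tau$, in all possible ways. On a single node,
$$
\sigma\star X^k=\sum_{q_0+\dots+q_N=k}\frac{k!}{q_0!\cdots q_N!}\,X^{q_0}\prod_{r=1}^N\mathcal I_{b_r-q_r}(\sigma_r), \tag{4}
$$
where terms with a negative entry in an edge label vanish. On the tree (2),
$$
\sigma\star\tau=\sum_{J_0\sqcup\dots\sqcup J_n=\{1,\dots,N\}}(\sigma_{J_0}\star X^k)\,\zeta_l\prod_{j=1}^n\mathcal I_{a_j}(\sigma_{J_j}\star\tau_j), \tag{5}
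$$
where $\sigma_J$ is the product of the factors indexed by $J$. In particular $\sigma\star\zeta_l=\sigma\zeta_l$, and every tree in $\sigma\star\tau$ has degree $\deg\sigma+\deg\tau$.

### Elementary differentials

Let $Z_{(i,p)}\in\mathbb R^{d_i}$ stand for $\partial^pu_i$, so that the $F_i^l$ are smooth functions of the $Z_a$ with $|a|\le1$. Let $D_a$ be the derivative in $Z_a$. Put $\partial_mG=\sum_aD_aG[Z_{a+e_m}]$ and $\partial^k=\prod_m\partial_m^{k_m}$. For the tree (2), define
$$
F_i(\tau)=\big(\partial^kD_{a_1}\cdots D_{a_n}F_i^l\big)\big[F_{i_1}(\tau_1),\dots,F_{i_n}(\tau_n)\big], \tag{6}
$$
and extend linearly to $T$. For scalar unknowns, the bracket is just a product.

### The model

A *preparation map* is a linear map $R:T\to T$ that commutes with the recentring coaction, and such that $R\tau-\tau$ is a combination of trees with fewer noises than $\tau$ and degree at least $\deg\tau$. It is *strong* if its adjoint $R^*:T\to T$ satisfies $R^*(\sigma\star\tau)=\sigma\star R^*\tau$ for all $\sigma,\tau$. We use two immediate consequences:
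$$
R^*(\sigma\zeta_l)=\sigma\star R^*\zeta_l\ \text{ for forests }\sigma,\qquad R^*\zeta_l\in\operatorname{span}\{\tau:\deg\tau\le0\}. \tag{7}
$$

Assume that $R$ fixes planted trees and the $X^k$, and let the $\xi_l$ be smooth. The admissible model associated with $R$ in [Br1] is $\Pi_x=\Pi_x^\circ R$. Here $\Pi_x^\circ$ is multiplicative, with
$$
\Pi_x^\circ\zeta_l=\xi_l,\qquad \Pi_x^\circ X_m=(\cdot-x)_m.
$$
For $a=(i,p)$, the function $\Pi_x^\circ\mathcal I_a(\tau)$ is $\partial^pK_i*\Pi_x\tau$ minus its Taylor polynomial at $x$ of order $\deg\mathcal I_a(\tau)$, where $K_i$ is the kernel associated with $\partial_t-L_i$.

### The lifted system

Let $\gamma>2$, and let $U$ be a modelled distribution of order $\gamma$ that solves
$$
U_i=\mathcal K_iV_i+\mathcal P_\gamma u_i(0),\qquad V_i=\mathcal Q_{<\gamma-2}\sum_lF_i^l(U)\,\zeta_l. \tag{8}
$$
Here $\mathcal Q_{<\gamma-2}$ discards trees of degree at least $\gamma-2$. We write $U_{(i,p)}=\mathscr D^pU_i$, and $F_i^l(U)$ is obtained by substituting $U_a$ for $Z_a$ in the Taylor series of $F_i^l$ about the $\mathbf 1$-coefficients of the $U_a$.

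The initial datum term $\mathcal P_\gamma u_i(0)$ is a polynomial in $X$, and the integration map $\mathcal K_i$ is $\mathcal I_{(i,0)}$ plus a polynomial in $X$. Hence
$$
U_a=\mathcal I_a(V_i)+(\text{polynomial in }X),\qquad a=(i,p). \tag{9}
$$

In [BB], the system is assumed subcritical so that (8) makes sense. Explicitly, the standard conditions are as follows. For $|a|\le1$, let $\alpha_a\le0$ be the regularity of the sector containing $U_a$, so that all trees in $U_a$ have degree at least $\alpha_a$. Call $a$ *function-like* if all trees of that sector other than $\mathbf 1$ have positive degree. Then $F_i^l$ is required to be polynomial in the $Z_a$ that are not function-like, and
$$
\deg\zeta_l-|a_1|+\sum_{j=2}^n\alpha_{a_j}>-2\qquad\text{whenever } n\ge1\text{ and }D_{a_1}\cdots D_{a_n}F_i^l\not\equiv0. \tag{10}
$$
By the product rule for modelled distributions [H, Theorem 4.7], condition (10) says that the nonlinearity loses less than the two orders gained by $\mathcal K_i$. Section 4 treats the other usual truncation conventions.

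Let $u=\operatorname{Rec}U$ be the reconstruction of $U$. We use three standard facts, at positive times.

* **(a)** For an admissible model, $(\partial_t-L_i)u_i=\operatorname{Rec}V_i$ [H, Theorem 5.12 and Section 7].
* **(b)** For a continuous model and $W$ of positive order, $(\operatorname{Rec}W)(x)=(\Pi_xW(x))(x)$ [H, Remark 3.15].
* **(c)** For $|p|<\gamma$, one has $\operatorname{Rec}U_{(i,p)}=\partial^pu_i$ [H, Proposition 5.28].

**Theorem** (Bailleul–Bruned). *Let $R$ be a strong preparation map that fixes planted trees and polynomials in $X$. Let $U$ solve (8) for the associated model. Then $u=\operatorname{Rec}U$ solves*
$$
(\partial_t-L_i)u_i=\sum_{l=0}^{n_0}F_i^l(u,\nabla u)\,\xi_l+\sum_{l=0}^{n_0}F_i\big((R^*-\mathrm{Id})\zeta_l\big)(u,\nabla u)\,\xi_l .
$$

The counterterms may be evaluated at any $Z$ whose entries with $|a|\le1$ are $u(x)$ and $\nabla u(x)$. The proof shows that the other entries do not matter. We display the term $l=0$, which [BB] uses to recover the BPHZ counterterms.

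## 3. Proof

Fix a point $x$ at positive time, and write $U_a,V_i$ for the values at $x$. Put
$$
\chi(w)=(\Pi_x^\circ w)(x),\qquad z_a=\chi(U_a).
$$
By the definition of $\Pi_x^\circ$, the map $\chi$ is multiplicative and vanishes on every variable of positive degree. Since $RU_a=U_a$, facts (a)–(c) give
$$
(\partial_t-L_i)u_i(x)=\chi(RV_i),\qquad z_{(i,p)}=\partial^pu_i(x)\quad\text{for }|p|<\gamma. \tag{11}
$$

We allow formal series of trees in the first slot of $\langle\cdot,\cdot\rangle$. The second slot is always a finite combination, so every pairing is a finite sum.

### Step 1. Two adjoints

For a variable $y$ and $f,w\in A$,
$$
\langle yf,w\rangle=\Big\langle f,\,S(y)\frac{\partial w}{\partial y}\Big\rangle .
$$
On monomials this is immediate from (3). Consequently, for any series $\mu$,
$$
\langle\mathcal I_a(\mu)f,w\rangle=\langle f,\delta_{a,\mu}w\rangle, \tag{12}
$$
where $\delta_{a,\mu}$ is the derivation of $A$ that kills the $X_m$ and sends $\mathcal I_b(\nu)$ to the constant $1_{a=b}\langle\mu,\nu\rangle$.

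Next, write
$$
\mathscr D_m=\frac{\partial}{\partial X_m}+\sum_{a,\nu}\mathcal I_{a+e_m}(\nu)\,\frac{\partial}{\partial\,\mathcal I_a(\nu)} .
$$
Since $S(\mathcal I_a(\nu))$ does not depend on $a$, the adjoint of $\mathscr D_m$ is $X_m+{\downarrow_m}$, where $\downarrow_m$ is the derivation that kills $X$ and sends $\mathcal I_a(\nu)$ to $\mathcal I_{a-e_m}(\nu)$. By the Leibniz rule, the right side of (4) is $(X+{\downarrow})^k\sigma$. Therefore
$$
\langle\sigma\star X^k,w\rangle=\langle\sigma,\mathscr D^kw\rangle . \tag{13}
$$

### Step 2. Evaluation is pairing with an exponential

Define
$$
P=\sum_{y\text{ planted}}\frac{\chi(y)}{S(y)}\,y,\qquad E=\exp P=\sum_{\sigma\text{ forest}}\frac{\chi(\sigma)}{S(\sigma)}\,\sigma .
$$
The last equality follows from (3). Since $\chi(X_m)=0$,
$$
\langle E,w\rangle=\chi(w)\qquad\text{for all }w\in A. \tag{14}
$$

For fixed $\tau$, a given tree occurs in $\sigma\star\tau$ for only finitely many forests $\sigma$, so the series $E\star\tau$ is well defined. Every forest occurring in $E$ has degree at most $0$. Hence
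$$
E\star\tau\ \text{ contains only trees of degree at most }\deg\tau. \tag{15}
$$

Now apply (5) to $P^N/N!$. There are $N!/(N_0!\cdots N_n!)$ partitions with $|J_j|=N_j$ for all $j$. Summing over $N$ gives, for the tree (2),
$$
E\star\tau=(E\star X^k)\,\zeta_l\prod_{j=1}^n\mathcal I_{a_j}(E\star\tau_j). \tag{16}
$$

### Step 3. The chain rule

Set
$$
c_i(\tau)=\langle E\star\tau,V_i\rangle\in\mathbb R^{d_i}.
$$
We claim that, for a tree (2) with $\deg\tau<\gamma-2$,
$$
c_i(\tau)=\big(\partial^kD_{a_1}\cdots D_{a_n}F_i^l\big)(z)\,\big[c_{i_1}(\tau_1),\dots,c_{i_n}(\tau_n)\big]. \tag{17}
$$

We may assume that $F_i^l$ is a polynomial. Indeed, for function-like $a$, the $\mathbf 1$-coefficient of $U_a$ is $z_a$, and $U_a-z_a\mathbf 1$ contains only trees of positive degree. So replacing $F_i^l$ by its Taylor polynomial at $z$ in these $Z_a$, of high enough order, changes neither $V_i$ nor the right side of (17).

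Write $\delta_j=\delta_{a_j,E\star\tau_j}$. By (15), the truncation in (8) does not affect $c_i(\tau)$. Using (16), then (12), then (13) and (14), we get
$$
\begin{aligned}
c_i(\tau)&=\Big\langle(E\star X^k)\prod_j\mathcal I_{a_j}(E\star\tau_j),\ F_i^l(U)\Big\rangle\\
&=\big\langle E\star X^k,\ \delta_1\cdots\delta_n\,F_i^l(U)\big\rangle\\
&=\chi\big(\mathscr D^k\delta_1\cdots\delta_n\,F_i^l(U)\big).
\end{aligned}
$$
By (9), $\delta_jU_b$ is the constant $1_{b=a_j}c_{i_j}(\tau_j)$. Also $\mathscr D_mU_b=U_{b+e_m}$ and $\chi(U_b)=z_b$. Since $\delta_j$ and $\mathscr D_m$ are derivations and $\chi$ is multiplicative, every polynomial $G$ satisfies
$$
\delta_j\big(G(U)\big)=(D_{a_j}G)(U)[c_{i_j}(\tau_j)],\qquad \mathscr D_m\big(G(U)\big)=(\partial_mG)(U),\qquad \chi\big(G(U)\big)=G(z).
$$
Applying these three rules in turn gives (17).

### Step 4. Induction

The recursion (17) is the definition (6) of $F_i(\tau)$. It remains to check that it stays below the truncation and involves only $u$ and $\nabla u$. Let $Z$ be any family with $Z_a=z_a$ for $|a|\le1$. We show that
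$$
c_i(\tau)=F_i(\tau)(Z)\qquad\text{whenever }\deg\tau\le0, \tag{18}
$$
by induction on the number of nodes of $\tau$, for all $i$ at once.

Write $\tau$ as in (2) and put $G=D_{a_1}\cdots D_{a_n}F_i^l$. If $G\equiv0$, both sides of (18) vanish by (17) and (6). Otherwise all $|a_j|\le1$, and there are two cases.

*Case 1: $\deg\mathcal I_{a_j}(\tau_j)<\alpha_{a_j}$ for some $j$.* By (9), every tree in $V_{i_j}$ has degree greater than $\deg\tau_j$. So $c_{i_j}(\tau_j)=0$ by (15). As $\deg\tau_j<0$, the induction hypothesis gives $F_{i_j}(\tau_j)(Z)=0$. Both sides of (18) again vanish.

*Case 2: $\deg\mathcal I_{a_j}(\tau_j)\ge\alpha_{a_j}$ for all $j$.* This includes the base case $n=0$. By (10), with $a_j$ listed first,
$$
0\ge\deg\tau\ge\deg\tau_j+2-|a_j|+\deg\zeta_l+\sum_{j'\ne j}\alpha_{a_{j'}}>\deg\tau_j .
$$
So the induction hypothesis applies to every $\tau_j$. If $G$ depends on $Z_b$, then (10) for the list $(b,a_1,\dots,a_n)$ gives
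$$
0\ge\deg\tau\ge|k|+\deg\zeta_l+\sum_j\alpha_{a_j}>|k|+|b|-2 .
$$
Thus $\partial^kG$ depends only on the $Z_a$ with $|a|\le1$, and $\partial^kG(z)=\partial^kG(Z)$. Now (17) and (6) give (18).

### Step 5. Conclusion

By (14), every $w\in T$ satisfies $\chi(w)=\sum_l\xi_l(x)\langle E\zeta_l,w\rangle$. Using (11), then (7), then (18), we obtain
$$
\begin{aligned}
(\partial_t-L_i)u_i(x)&=\sum_l\xi_l(x)\,\langle E\zeta_l,RV_i\rangle\\
&=\sum_l\xi_l(x)\,\langle E\star R^*\zeta_l,V_i\rangle\\
&=\sum_l\xi_l(x)\,F_i(R^*\zeta_l)\big(u(x),\nabla u(x)\big).
\end{aligned}
$$
Since $F_i(\zeta_l)=F_i^l$, this is the theorem. $\qquad\blacksquare$

## 4. Remarks

These remarks are not needed for the proof above.

**1. Other truncations.** Condition (10) enters the argument only in Step 4. One may instead, as in [BCCH], give each $U_i$ its own order $\gamma_i>2$ and truncate $V_i$ at $\gamma_i-2$. With $\gamma_{(i,p)}=\gamma_i-|p|$, the product rule then requires
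$$
\deg\zeta_l+\gamma_{a_1}+\sum_{j=2}^n\alpha_{a_j}\ge\gamma_i-2\qquad\text{whenever } n\ge 1\text{ and }D_{a_1}\cdots D_{a_n}F_i^l\not\equiv0,
$$
in place of (10).

In that setting, run Step 4 over the pairs $(i,\tau)$ with $\deg\tau<\gamma_i-2$, taking $Z_a=z_a$ whenever $\gamma_a>0$. Case 1 is unchanged. In Case 2, the two displayed inequalities give $\deg\tau_j<\gamma_{i_j}-2$ and $|k|<\gamma_b$, which closes the induction. The theorem follows, with counterterms that may now involve the derivatives $\partial^pu_j$ with $|p|<\gamma_j$.

Step 4 needs no power counting at all if $\gamma$ is large. It suffices that $\gamma-2$ exceed the degree of every subtree, and the length of every node label, of the finitely many trees in the $R^*\zeta_l$. Then (17) applies at every node, and (11) identifies every $z_a$ that occurs.

**2. Rules.** Suppose that $R$ is defined only on the span $T'$ of the trees conforming to a rule, and that $\star$ is followed by the orthogonal projection onto $T'$. Set $\chi=0$ on the planted trees where it is not defined. The strong property enters only through
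$$
\langle\sigma\zeta_l,RV_i\rangle=\langle\sigma\star R^*\zeta_l,V_i\rangle .
$$
The projection does not affect this identity, because $V_i$ and $RV_i$ have components in $T'$. So the proof is unchanged.

**3. Coherence is a by-product.** Steps 1–4 use only two properties of $\chi$ on $A$: it is multiplicative, and it vanishes on variables of positive degree. Take instead for $\chi$ the coefficient of $\mathbf 1$. Then $E=\mathbf 1$, and Step 4, in the form given in Remark 1, reads
$$
\langle\tau,V_i\rangle=F_i(\tau)\big((\langle\mathbf 1,U_a\rangle)_a\big),\qquad\deg\tau<\gamma-2 .
$$
This is the coherence formula that [BB] quotes from [BCCH]. Coherence and the renormalised equation thus come from one computation, applied to two different characters.
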